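\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}

\begin{document}

\title[Gaussian fluctuations in Lotka--Volterra systems]{Gaussian fluctuations of the number of surviving species in random Lotka--Volterra systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a local limit theorem for the number of species that survive at equilibrium in a large Lotka--Volterra system with Gaussian elliptic interactions. It holds in the whole phase where the cavity method predicts a single equilibrium, with an explicit variance that is in general not the binomial one.

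\bigskip

\noindent \textsc{MSC 2020:} 60F05, 60B20, 92D40.

\medskip

\noindent \textsc{Keywords:} Lotka--Volterra equations, local limit theorem, elliptic ensemble, Kac--Rice formula.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Consider $n$ species whose abundances follow the Lotka--Volterra equations
\begin{equation}\label{e.lv}
\dot x_i=x_i\big(r_i-x_i+(Ax)_i\big),\qquad i=1,\ldots,n.
\end{equation}
The interaction matrix $A$ is centered Gaussian, with
\[
\E[A_{ij}A_{kl}]=\tfrac{\sigma^2}{n}(\delta_{ik}\delta_{jl}+\rho\,\delta_{il}\delta_{jk}),\qquad \sigma>0,\quad -1<\rho\le 1 .
\]
Its entries are independent when $\rho=0$, and it is symmetric when $\rho=1$. The growth rates $\br=(r_1,\ldots,r_n)$ are independent of $A$. They are i.i.d.\ copies of a variable $r$, possibly constant, with values in a compact subset of $(0,\infty)$.

By an \emph{equilibrium} we always mean a saturated one, that is, a rest point $x\in[0,\infty)^n$ at which no absent species has a positive growth rate. Equivalently,
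\begin{equation}\label{e.lcp}
x=(\br+Ax)_+ .
\end{equation}
We study the number of surviving species, $K(x)=\#\{i:x_i>0\}$.

Let $Z$ be a standard Gaussian variable independent of $r$. For $t\ge0$ put $U_t=tr+Z$ and
\[
\phi(t)=\Pb[U_t>0],\quad m(t)=\E[r(U_t)_+],\quad Q(t)=\E[(U_t)_+^2],\quad \Gamma(t)=\frac{Q(t)+\rho\phi(t)}{\sqrt{Q(t)}} .
\]
The function $\Gamma$ increases from $(1+\rho)/\sqrt2$ to infinity, see \eqref{e.Gamma} below. So if $\sigma<\sqrt2/(1+\rho)$, there is a unique $t_*>0$ with
\begin{equation}\label{e.cavity}
\Gamma(t_*)=1/\sigma .
\end{equation}
We write $U,\phi,\phi',m,Q,\Gamma'$ for the values at $t_*$, and set
\[
\theta=\phi/Q,\qquad \kappa=\phi'/m,\qquad v_0=\Var\big[\1_{U>0}-\tfrac\kappa2U_+^2\big].
\]

\begin{theorem}\label{t.main}
Let $\sigma<\sqrt2/(1+\rho)$. The event $\mathcal U_n$ that \eqref{e.lcp} has exactly one solution $x^*$ has probability tending to one, and
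\begin{equation}\label{e.llt}
\sum_{k\in\mathbb Z}\Big|\,\Pb[K(x^*)=k\mid\mathcal U_n]-\frac{1}{\sqrt{2\pi nv}}\exp\Big(-\frac{(k-n\phi)^2}{2nv}\Big)\Big|\to0
\end{equation}
as $n\to\infty$, where
\begin{equation}\label{e.v}
v=\frac{(1-\rho\theta)\big[(1-\rho\theta)v_0+\rho\kappa^2Q\big]}{(1-\rho\theta+\rho\kappa)^2}>0 .
\end{equation}
Given $\mathcal U_n$, the mean of $K(x^*)$ is $n\phi+o(\sqrt n)$ and its variance is $nv+o(n)$.
\end{theorem}

The abundances also have Gaussian fluctuations. To describe them, define
\begin{equation}\label{e.chi}
\begin{gathered}
X=\frac{U_+}{\sigma t_*\sqrt Q},\qquad \psi=U_+Z-\1_{U>0},\qquad s^2=\frac{(1+\rho)(1-\rho\theta)}{1+\theta},\\
\chi=\frac1{\sqrt Q}\Big[\rho\1_{U>0}+(1-\rho\theta)\Big(\frac{U_+^2}2-\frac{\psi}{1+\theta}\Big)\Big].
\end{gathered}
\end{equation}

\begin{theorem}\label{t.linear}
Let $\sigma<\sqrt2/(1+\rho)$. Let $F(0)=0$, and let $F$ be $C^1$ on $(0,\infty)$, with $|F|+|F'|$ bounded by a polynomial. Given $\mathcal U_n$, the variable $n^{-1/2}\sum_i(F(x_i^*)-\E[F(X)])$ converges in law to a centered Gaussian with variance
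\[
V(F)=\Var\Big[F(X)-\frac{\beta_F}{2Q}U_+^2-\frac{\alpha_F}{\Gamma'}\chi\Big]+\Big(\frac{\alpha_Fs}{\Gamma'}\Big)^2,
\]
where $\beta_F=\E[XF'(X)\1_{X>0}]$ and $\alpha_F=\E[rZF(X)]-\beta_F(1/t_*+m/Q)$.
\end{theorem}

The function $F$ may jump at the origin. By linearity, the theorem therefore gives the joint limit of $K(x^*)$ and, for instance, the total biomass $\sum_ix_i^*$.

Large random Lotka--Volterra systems are a standard model of community assembly, and \cite{survey} is a recent survey. The equation \eqref{e.cavity}, the fraction $\phi$ and the threshold $\sqrt2/(1+\rho)$ were obtained by methods of statistical physics by Bunin \cite{bunin} and Galla \cite{galla}, after the work of Opper and Diederich on replicators \cite{opper}.

In the smaller range $\sigma<1/\sqrt{2(1+\rho)}$, Clenet, El Ferchichi and Najim \cite{cen} showed that there is a globally attracting equilibrium. In that range the empirical distribution of the abundances converges to the law of $X$. This was proved by approximate message passing, for $\rho=1$ by Akjouj, Hachem, Ma\"ida and Najim \cite{ahmn}, and for general $\rho$ by Gueddari, Hachem and Najim \cite{ghn}. These laws of large numbers are the results closest to ours. They allow more general growth rates than we do.

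The distribution of $K$ is known when a sign symmetry makes the supports equally likely. Serv\'an, Capit\'an, Grilli, Morrison and Allesina \cite{servan} found the binomial law with parameter $1/2$ for stable systems whose growth rates and interactions are symmetric about zero. Brandl \cite{brandl} proved a similar statement for antisymmetric games. Positive growth rates destroy this symmetry, and in that case we are not aware of an earlier limit law for the fluctuations of $K$ at any fixed $\sigma>0$.

\subsection{Connection to the cavity method and heuristics}
The cavity method treats the abundances as independent copies of $X$. Taken literally, it would give the variance $n\phi(1-\phi)$ for $K$. This is not correct, because the common parameters of these copies are themselves random at order $n^{-1/2}$.

The mechanism is easiest to see when $\rho=0$. Pretend that $x$ is independent of $A$. Then $Ax=t^{-1}(Z_1,\ldots,Z_n)$ with independent standard Gaussians $Z_i$ and $t=\sqrt n/(\sigma|x|)$, and \eqref{e.lcp} becomes
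\[
x_i=t^{-1}(tr_i+Z_i)_+,\qquad \frac1n\sum_i(tr_i+Z_i)_+^2=\frac1{\sigma^2}.
\]
Since $Q'=2m$, linearizing the second equation gives
\[
t-t_*\approx-\frac1{2mn}\sum_i\big[(t_*r_i+Z_i)_+^2-Q\big].
\]
This shift changes $K$ by $n\phi'(t-t_*)$. Thus $K$ behaves like a sum of independent copies of $\1_{U>0}-\frac\kappa2U_+^2$, which explains why $v=v_0$ when $\rho=0$. When $\rho\ne0$, each species also acts on itself through the others. The strength of this feedback depends on $K$, and it produces the remaining terms in \eqref{e.v}.

The correction remains visible at the threshold. As $\sigma\uparrow\sqrt2/(1+\rho)$ we have $t_*\to0$. Hence $\phi,Q\to\frac12$, $\theta,\kappa\to1$ and $v_0\to\frac5{16}$, so that
\[
v\to\frac{(1-\rho)(5+3\rho)}{16}
\]
for every law of $r$. The binomial value would be $\frac14$. The limit is $\frac5{16}$ for independent interactions and $0$ for symmetric ones.

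The proof does not linearize \eqref{e.lcp}. We write the mean number of equilibria in any set exactly as a weighted mixture, over $t$, of the product laws above. We then show that the weight imposes \eqref{e.cavity} on the empirical averages, up to a Gaussian error of order $n^{-1/2}$.

\subsection{Notation}
\begin{enumerate}
\item The constants $c,C>0$, and those implicit in $\les$, depend only on $\sigma$, $\rho$, the law of $r$, and any $\eps$ that has been fixed.
\item $\gamma_a$ is the centered Gaussian density with variance $a$, and $|\cdot|$ is the Euclidean norm.
\item $R=\sqrt n/\sigma$ and $G=RA$. We write $G_k$ for a $k\times k$ matrix with the covariance structure of $G$, and take $G_{k-1}$ to be its upper left block. The law of $G_k$ is invariant under orthogonal conjugation.
\item $d_k(\lambda)=\det(\lambda-G_k)$, with $d_0=1$, and $D_k(\lambda)=\E[d_k(\lambda)^2]$.
\item Under $\Pb_t$, with expectation $\E_t$, the pairs $(r_i,u_i)$, $i\le n$, are independent copies of $(r,U_t)$. We write $u_i=tr_i+Z_i$.
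\end{enumerate}

\section{Sketch of the proof}

We first record some identities. Differentiation and Gaussian integration by parts give, at every $t\ge0$,
\begin{equation}\label{e.ibp}
Q'=2m,\qquad Q=tm+\phi,\qquad m=t\,\E[r^2\1_{U_t>0}]+\phi'.
\end{equation}
In particular $\theta<1$. It also follows that
\begin{equation}\label{e.Gamma}
\Gamma'=\frac m{\sqrt Q}\Big[1-\rho\Big(\frac\phi Q-\frac{\phi'}m\Big)\Big],\qquad
\frac\phi Q-\frac{\phi'}m=\frac tm\Big(\E[r^2\1_{U_t>0}]-\frac{m^2}Q\Big).
\end{equation}
The last quantity is nonnegative by the Cauchy--Schwarz inequality, and it is less than one because $\phi\le Q$ and $\phi'>0$. Hence $\Gamma'>0$.

\subsection{The Kac--Rice representation}
Let $\Lambda_n(E)$ be the expected number of equilibria in a Borel set $E\subset\R^n$. Given $t>0$, $\br$, and $u\in\R^n$ with $u_+\ne0$, define
\[
S=\{i:u_i>0\},\quad k=|S|,\quad \omega=\frac{u_+}{|u_+|},\quad \ell=\br\cdot\omega,\quad h=\br_S-\ell\omega,\quad b=t\ell .
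\]
We regard $h$ as a vector of $\R^{k-1}$, identified with the orthogonal complement of $\omega$ in $\R^S$. Let $B$ be the adjugate of $R-G_{k-1}$, and let $\xi$ be an independent standard Gaussian vector of $\R^{k-1}$. Set
\begin{equation}\label{e.J}
J=\ell\,d_{k-1}(R)-\rho t\,h^{\mathsf T}Bh+\sqrt{1-\rho^2}\,\xi^{\mathsf T}Bh ,
\end{equation}
with $J=\ell$ if $k=1$. The \emph{weight} is
\begin{equation}\label{e.w}
w=\frac{\E|J|\,\exp\big(-\frac{(R-b)^2}{2(1+\rho)}\big)}{\sqrt{1+\rho}\;I(k,b)},\qquad I(k,b)=\int_0^\infty y^{k-1}e^{-(y-b)^2/2}\,dy .
\end{equation}
Here the expectation is over $G_{k-1}$ and $\xi$ only, so $w$ is a function of $(t,\br,u)$. We put $w=0$ if $u_+=0$.

\begin{proposition}\label{p.rep}
For every $n$ and every measurable $f\ge0$,
\[
\int f\,d\Lambda_n=\int_0^\infty\E_t\big[f(R\omega/t)\,w\big]\,dt .
\]
\end{proposition}

\begin{proof}
Condition on $\br$. Since $r_i>0$, zero is not an equilibrium. Fix a support $S$ of size $k\ge1$. A vector with this support is uniquely written as $x=R\omega/t$, where $t>0$ and $\omega$ is a positive unit vector of $\R^S$. It solves \eqref{e.lcp} if and only if
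\begin{equation}\label{e.split}
(R-G_{SS})\omega-t\br_S=0,\qquad t\br_{S^c}+G_{S^cS}\,\omega\le0 .
\end{equation}
The block $G_{S^cS}$ has independent standard Gaussian entries and is independent of $G_{SS}$. So for each solution of the first condition, the second has conditional probability $\Pb_t[u_{S^c}\le0\mid\br]$.

We count the zeros $(\omega,t)$ of the first expression by the Kac--Rice formula \cite[Chapter 6]{aw}. For a smooth Gaussian map from a $k$-dimensional manifold to $\R^k$ with nondegenerate one-point laws, it says that the intensity of zeros is the density of the map at $0$ times the conditional mean of the absolute Jacobian determinant. The vector $G_{SS}\omega$ has covariance $\mathrm{Id}+\rho\omega\omega^{\mathsf T}$, and at a zero it equals $(R-b)\omega-th$. The density is therefore
\begin{equation}\label{e.dens}
\frac{1}{(2\pi)^{k/2}\sqrt{1+\rho}}\exp\Big(-\frac{(R-b)^2}{2(1+\rho)}-\frac{t^2|h|^2}2\Big).
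\end{equation}

Use an orthonormal basis whose first vector is $\omega$. The conditioning fixes the first column of $G_{SS}$, whose off-diagonal part is $-th$. The off-diagonal part of the first row is then distributed as $\eta=-\rho th+\sqrt{1-\rho^2}\,\xi$, and the remaining block is an independent copy of $G_{k-1}$. Up to sign, the Jacobian determinant is
\[
\det\begin{pmatrix}\ell&-\eta^{\mathsf T}\\ h&R-G_{k-1}\end{pmatrix}=\ell\,d_{k-1}(R)+\eta^{\mathsf T}Bh=J .
\]

Finally, $|y\omega-t\br_S|^2=(y-b)^2+t^2|h|^2$. By polar coordinates, the direction of $u_S$ under $\Pb_t$, given $\br$, has density $(2\pi)^{-k/2}e^{-t^2|h|^2/2}I(k,b)$. The product of \eqref{e.dens} and $\E|J|$ is $w$ times this density. Sum over $S$ and average over $\br$.
\end{proof}

\subsection{The weight}
For $k>0$ and $b\ge0$, let $q=q(k,b)\ge\sqrt k$ be the solution of $q-k/q=b$, and put
\[
\lambda_0(k,b)=q+\rho k/q .
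\]
Under $\Pb_t$ we have $k\approx n\phi(t)$ and $b\approx\sqrt n\,tm(t)/\sqrt{Q(t)}$. At these values, \eqref{e.ibp} gives $q=\sqrt{nQ(t)}$ and $\lambda_0=\sqrt n\,\Gamma(t)$. Thus $\lambda_0=R$ is an empirical form of \eqref{e.cavity}. The next two propositions say that the weight enforces it.

\begin{proposition}\label{p.tail}
There is $\eps\in(0,t_*)$ such that
\[
\E_t[w^2]\les n\,e^{-cn(t-t_*)^2}\ \text{ for }|t-t_*|\le\eps,\qquad \int_{t>0,\ |t-t_*|>\eps}\E_t[w]\,dt\les e^{-cn}.
\]
\end{proposition}

\begin{proposition}\label{p.limit}
Consider a deterministic sequence of $(t,\br,u)$ along which
\[
t\to t_*,\quad \frac kn\to\phi,\quad \frac\ell{\sqrt n}\to\frac m{\sqrt Q},\quad \frac{|\br_S|^2}n\to\E[r^2\1_{U>0}],\quad \lambda_0(k,b)-R\to z\in\R .
\]
Then $w/\sqrt n\to\Gamma'\gamma_{s^2}(z)$.
\end{proposition}

\subsection{From the intensity to the law}
The two propositions will imply that the total mass of $\Lambda_n$ tends to one. This forces $\Lambda_n$ to be close to the law of a single equilibrium, provided that one exists.

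\begin{proposition}\label{p.exist}
The probability that \eqref{e.lcp} has no solution is $\les e^{-cn}$.
\end{proposition}

These three propositions are proved in Section~\ref{s.weight}, using the determinant estimates of Appendix~\ref{s.aux}. The theorems are deduced in Section~\ref{s.gauss}.

\subsection{Discussions and remarks}

\subsubsection*{A comparison with earlier uses of the Kac--Rice formula}
Fyodorov and Khoruzhenko \cite{fk} reduced the counting of equilibria of non-gradient systems to elliptic determinants. For \eqref{e.lv}, the exponential growth rate of the number of equilibria was computed in the physics papers \cite{ros,lsr}. It is also known that an expected count which tends to its topological minimum locates the equilibria. This is called topology trivialization, see \cite{fyodorov,bcns}. We combine this principle with the representation in Proposition~\ref{p.rep}, and keep track of constants in order to reach the scale $\sqrt n$.

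\subsubsection*{The assumptions}
Positivity of the growth rates gives $b\ge0$, and this is why the weight is never exponentially large. The condition on $\sigma$ says that $R$ lies to the right of the real spectrum of $G_k$ when $k\approx n/2$. Gaussianity of $A$ is essential for Proposition~\ref{p.rep}, and we do not treat other entry distributions.

\subsubsection*{The dynamics}
For $\sigma<1/\sqrt{2(1+\rho)}$, with probability tending to one every positive solution of \eqref{e.lv} converges to $x^*$ \cite{cen}. For larger $\sigma$ our results describe the unique saturated equilibrium, and we make no claim about its basin of attraction.

\section{Analysis of the weight}\label{s.weight}

\subsection{The exponent}
For $k>0$ and $\lambda\ge(1+\rho)\sqrt k$, let $p=p(k,\lambda)\ge\sqrt k$ be the solution of $p+\rho k/p=\lambda$. For $0\le\lambda<(1+\rho)\sqrt k$, put $p=\sqrt k$. Define
\begin{equation}\label{e.L}
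L(k,\lambda)=\frac12\min_{0<\vartheta\le1}\Big\{k\log\frac k{e\vartheta}+\frac{\vartheta\lambda^2}{1+\rho\vartheta}\Big\}.
\end{equation}
The derivative in $\vartheta$ has the sign of $\lambda\sqrt\vartheta/(1+\rho\vartheta)-\sqrt k$, which is nondecreasing in $\vartheta$. So the minimizer is $\vartheta=k/p^2$, and it is nondecreasing in $k$. In particular,
\begin{equation}\label{e.Lout}
L=k\log p+\frac{\rho k^2}{2p^2},\qquad \partial_kL=\log p,\qquad\text{if }\lambda\ge(1+\rho)\sqrt k .
\end{equation}
Lemma~\ref{l.det} shows that $e^L$ controls $d_k(\lambda)$. The corresponding exponent of the weight is
\[
\Psi(k,b,\lambda)=L(k,\lambda)-\frac{(\lambda-b)^2}{2(1+\rho)}-k\log q+\frac{(q-b)^2}2 .
\]
It is continuous, and $\Psi(nk,\sqrt nb,\sqrt n\lambda)=n\Psi(k,b,\lambda)$.

\begin{lemma}\label{l.psi}
Let $k>0$ and $b,\lambda\ge0$.
\begin{enumerate}
\item[(a)] $\Psi\le0$. If $b>0$, equality holds only at $\lambda=\lambda_0$.
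\item[(b)] If $\lambda\ge(1+\rho)\sqrt k$, then $\Psi\le-(\lambda-\lambda_0)^2/4$.
\item[(c)] If $k\le n$, then $\Psi(k,b,R)\le Cn-b^2/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\lambda_0\ge(1+\rho)\sqrt k$. At $\lambda=\lambda_0$ we have $p=q$, $q-b=k/q$ and $\lambda-b=(1+\rho)k/q$, so $\Psi=0$ by \eqref{e.Lout}. From \eqref{e.L}, $\partial_\lambda L=\vartheta\lambda/(1+\rho\vartheta)$ with $\vartheta=k/p^2$. In both ranges of $\lambda$ this gives
\begin{equation}\label{e.psi1}
\partial_\lambda\Psi=\frac{b-(p-k/p)}{1+\rho}.
\end{equation}
The function $p-k/p$ vanishes for $\lambda\le(1+\rho)\sqrt k$, increases strictly afterwards, and equals $b$ at $\lambda_0$. This proves (a). For $\lambda>(1+\rho)\sqrt k$,
\begin{equation}\label{e.psi2}
\partial_\lambda^2\Psi=-\frac{1+\vartheta}{(1+\rho)(1-\rho\vartheta)}\le-\frac12 ,
\end{equation}
which proves (b). For (c), take $\vartheta=1$ in \eqref{e.L}, and use $q\ge\sqrt k$, $(q-b)^2\le k$ and $(R-b)^2\ge b^2/2-R^2$.
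\end{proof}

\subsection{The radial integral}
Substituting $y=q+z$ in \eqref{e.w} gives
\begin{equation}\label{e.I}
I(k,b)=q^{k-1}e^{-(q-b)^2/2}\,\tilde I,\qquad \tilde I=\int_{-q}^\infty(1+z/q)^{k-1}e^{-kz/q-z^2/2}\,dz .
\end{equation}
For $k\ge1$ we have $q\ge\sqrt k\ge1$, so the last integrand is at least $e^{-2}$ on $[0,1]$. It is at most $e^{|z|-z^2/2}$ everywhere. By dominated convergence,
\begin{equation}\label{e.Itilde}
\tilde I\ge e^{-2},\qquad \tilde I\to\sqrt{2\pi/(1+\theta)}\quad\text{if }k\to\infty,\ k/q^2\to\theta .
\end{equation}
With this notation the weight is
\begin{equation}\label{e.w2}
w=\frac{q\;\E|J|\,e^{-L(k,R)}}{\sqrt{1+\rho}\;\tilde I}\;e^{\Psi(k,b,R)} .
\end{equation}

\subsection{The Jacobian}
In this subsection $d_k$, $D_k$, $p$ and $L$ are evaluated at $\lambda=R$.

\begin{lemma}\label{l.J}
For all $k\ge1$ we have $\E|J|\les(1+t)\sqrt{D_k}$. Along a sequence as in Proposition~\ref{p.limit},
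\[
\E|J|\sim\sqrt n\,\Gamma'(1-\rho\theta)^{-1/2}p^{-1}e^{L(k,R)} .
\]
\end{lemma}

\begin{proof}
The bound is clear for $k=1$, so let $k\ge2$. By orthogonal invariance we may take $h$ parallel to the last coordinate vector. Then $h^{\mathsf T}Bh=|h|^2d_{k-2}$.

Let $J'$ be the last term of \eqref{e.J}. By the same invariance,
\[
\E[J'^2]=(1-\rho^2)\frac{|h|^2}{k-1}\,\E\|B\|_{\mathrm{HS}}^2 .
\]
Let $g$ be the last diagonal entry of $G_k$, and let $g',g''$ be the other entries of its last row and last column. Then $d_k=(R-g)d_{k-1}-g'^{\mathsf T}Bg''$. Wick's formula gives
\[
\Var[d_k\mid G_{k-1}]\ge\|B\|_{\mathrm{HS}}^2+\rho^2\,\mathrm{tr}(B^2)\ge(1-\rho^2)\|B\|_{\mathrm{HS}}^2 .
\]
Since $|h|^2\les k$, we obtain
\begin{equation}\label{e.Jprime}
\E[J'^2]\les\E[(d_k-a\,d_{k-1})^2]\qquad\text{for every }a\in\R .
\end{equation}
Take $a=0$, and use $\ell\les\sqrt k$ and \eqref{e.ratio}. This yields
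\[
\E|J|\les\sqrt{kD_{k-1}}+tk\sqrt{D_{k-2}}+\sqrt{D_k}\les(1+t)\sqrt{D_k}.
\]

Now consider the sequence. By \eqref{e.cavity} and $Q>\phi$, we have $p/\sqrt n\to\sqrt Q$ and $k/p^2\to\theta<1$. By \eqref{e.Lout}, $e^{L(k-i,R)}\sim p^{-i}e^{L(k,R)}$ for fixed $i$. Apply \eqref{e.Jprime} with $a=p$, and Lemma~\ref{l.det}(b),(c) at sizes $k$ and $k-1$. We find that
\[
\big\|J-\big(\ell-\rho t|h|^2/p\big)d_{k-1}\big\|_{L^2}=o(e^{L(k,R)}).
\]
As $|h|^2=|\br_S|^2-\ell^2$, formula \eqref{e.Gamma} shows that $(\ell-\rho t|h|^2/p)/\sqrt n\to\Gamma'$.

It remains to remove the absolute value from $\E|d_{k-1}|$. If $d_{k-1}<0$, then $G_{k-1}$ has a real eigenvalue larger than $R$. Since $\theta<1$, we have $R-(1+\rho)\sqrt k\ge c\sqrt n$, so this has probability $o(1)$ by Lemma~\ref{l.real}. The Cauchy--Schwarz inequality and Lemma~\ref{l.det}(b),(c) give
\[
\E|d_{k-1}|=\E[d_{k-1}]+o(\sqrt{D_{k-1}})\sim(1-\rho\theta)^{-1/2}p^{-1}e^{L(k,R)} .\qedhere
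\]
\end{proof}

\subsection{Proof of Proposition~\ref{p.limit}}
Both $p/\sqrt n$ and $q/\sqrt n$ tend to $\sqrt Q$. The function $\Psi$ and its $\lambda$-derivative vanish at $\lambda_0$. By \eqref{e.psi2}, $\partial_\lambda^2\Psi\to-1/s^2$ uniformly between $\lambda_0$ and $R$. Hence $\Psi(k,b,R)\to-z^2/(2s^2)$. Inserting Lemma~\ref{l.J} and \eqref{e.Itilde} in \eqref{e.w2}, we get
\[
\frac w{\sqrt n}\to\Gamma'\sqrt{\frac{1+\theta}{2\pi(1+\rho)(1-\rho\theta)}}\;e^{-z^2/(2s^2)}=\Gamma'\gamma_{s^2}(z).\qquad\Box
\]

\subsection{Proof of Proposition~\ref{p.tail}}
We have $q\le b+\sqrt k\les(1+t)\sqrt n$. So \eqref{e.w2}, \eqref{e.Itilde}, Lemma~\ref{l.J} and Lemma~\ref{l.det}(a) give
\begin{equation}\label{e.global}
w\les(1+t)^2n^{3/2}e^{\Psi(k,b,R)}\le(1+t)^2n^{3/2}.
\end{equation}
Introduce the empirical averages and their means,
\[
Y=\frac1n\sum_i\big(\1_{u_i>0},\ r_i(u_i)_+,\ (u_i)_+^2\big),\qquad \bar Y(t)=(\phi(t),m(t),Q(t)).
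\]
Then $k=nY_1$ and $b=\sqrt n\,tY_2/\sqrt{Y_3}$. Therefore
\begin{equation}\label{e.M}
\lambda_0(k,b)=\sqrt n\,M(t,Y),\qquad M(t,\bar Y(t))=\Gamma(t),
\end{equation}
where $M(t,y)=\lambda_0(y_1,ty_2/\sqrt{y_3})$ is smooth when the $y_i$ are positive. By Bernstein's inequality, uniformly for $t$ in a bounded set,
\begin{equation}\label{e.bern}
\Pb_t[|Y-\bar Y(t)|>a]\les e^{-cna^2},\qquad 0\le a\le1 .
\end{equation}
We treat three ranges of $t$.

(i) Let $|t-t_*|\le\eps$, with $\eps$ small. On the event $|Y-\bar Y(t)|\le\eps$, the ratio $k/p(k,R)^2$ is close to $\theta$, hence bounded away from one. We may then use Lemma~\ref{l.det}(b) in place of (a). Together with Lemma~\ref{l.psi}(b), it gives
\[
w\les\sqrt n\exp\big(-\tfrac n4(M(t,Y)-\Gamma(t_*))^2\big).
\]
Since $\Gamma'>0$, on the same event
\[
|M(t,Y)-\Gamma(t_*)|\ge c|t-t_*|-C|Y-\bar Y(t)| .
\]
Distinguish whether or not $C|Y-\bar Y(t)|\le\frac c2|t-t_*|$, and use \eqref{e.bern} in the second case. This bounds the contribution of the event to $\E_t[w^2]$ as claimed. Its complement contributes $\les n^3e^{-cn}$, by \eqref{e.global} and \eqref{e.bern}.

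(ii) Let $t\ge T$, with $T\ge1$ large. Outside an event of probability $\les e^{-cn}$, at least $n/3$ of the $Z_i$ are positive and $\sum_iZ_i^2\le4n$. Then $\br\cdot u_+\ge ctn$ and $|u_+|\le Ct\sqrt n$, so $b\ge ct\sqrt n$. By Lemma~\ref{l.psi}(c), $\Psi\le-cnt^2$ if $T$ is large enough. On the exceptional event we still have $b\ge ct$, because $\sum_i\omega_i\ge1$. There $\Psi\le\min(0,Cn-ct^2)$, so the integral of \eqref{e.global} over $t$ is at most polynomial in $n$. Thus $\int_T^\infty\E_t[w]\,dt\les e^{-cn}$.

(iii) Let $t\in[0,T]$ with $|t-t_*|\ge\eps$. We claim that
\[
\Psi\big(\phi(t),\,tm(t)/\sqrt{Q(t)},\,1/\sigma\big)<0 .
\]
For $t>0$ this is Lemma~\ref{l.psi}(a), since $\Gamma(t)\ne1/\sigma$. For $t=0$ it is Lemma~\ref{l.psi}(b), since $1/\sigma>(1+\rho)/\sqrt2=\Gamma(0)$. By compactness, scaling and \eqref{e.bern}, we have $\Psi(k,b,R)\le-cn$ outside an event of probability $\les e^{-cn}$. Now \eqref{e.global} gives $\E_t[w]\les e^{-cn}$, uniformly in this range. \hfill$\Box$

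\subsection{Proof of Proposition~\ref{p.exist}}
Suppose that the continuous map $x\mapsto(\br+Ax)_+$ has no fixed point. By Schaefer's fixed point theorem, the solutions of $x=a(\br+Ax)_+$ with $a\in[0,1]$ form an unbounded set. Normalizing and taking a limit, we find a unit vector $\omega=a(A\omega)_+$ with $a\in(0,1]$. If $S$ is its support, then
\begin{equation}\label{e.pareto}
G_{SS}\,\omega_S=\lambda\omega_S\ \text{ with }\lambda\ge R,\qquad \omega_S>0,\qquad G_{S^cS}\,\omega_S\le0 .
\end{equation}

Let $\nu_k$ be the expected number of real eigenvalues of $G_k$ in $[R,\infty)$. The eigenvalues are almost surely simple, and the law of $G_k$ is invariant under conjugation by diagonal sign matrices. So on average at most $2^{1-k}\nu_k$ of them have a positive eigenvector. For each of these, the last condition in \eqref{e.pareto} has conditional probability $2^{k-n}$. The probability of \eqref{e.pareto} for some $S$ is thus at most
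\[
2\sum_{k=1}^n\binom nk2^{-n}\nu_k .
\]
Choose $\eps>0$ with $(1+\rho)\sqrt{1/2+\eps}<1/\sigma$. For $k\le(\frac12+\eps)n$, Lemma~\ref{l.real} gives $\nu_k\les e^{-cn}$. For larger $k$, use $\nu_k\le n$ and the binomial tail bound. \hfill$\Box$

\section{Gaussianity}\label{s.gauss}

\subsection{The limit of the mixture}
Let $W$ be the centered Gaussian process indexed by square integrable functions of $(r,Z)$, with $\E[W(f)W(g)]=\mathrm{Cov}[f,g]$. Fix $\tau\in\R$ and take $t=t_*+\tau/\sqrt n$. If $f_t\to f$ in $L^2$, then
\begin{equation}\label{e.clt}
n^{-1/2}\sum_i\big(f_t(r_i,Z_i)-\E[f_t]\big)\Rightarrow W(f),
\end{equation}
jointly for finitely many functions. This applies to $\sqrt n(Y-\bar Y(t))$.

We compute the derivative of $M$ in $y$ at $(t_*,\bar Y(t_*))$. Differentiating $q-y_1/q=t_*y_2/\sqrt{y_3}$, and using $t_*m/Q=1-\theta$, we get
\[
\sqrt Q(1+\theta)\,dq=dy_1+t_*dy_2-\tfrac{1-\theta}2\,dy_3,\qquad dM=(1-\rho\theta)\,dq+\frac{\rho\,dy_1}{\sqrt Q}.
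\]
Replace $(dy_1,dy_2,dy_3)$ by $(\1_{U>0},rU_+,U_+^2)$. Since $\psi=U_+^2-t_*rU_+-\1_{U>0}$, the expression $dM$ becomes the function $\chi$ of \eqref{e.chi}. By \eqref{e.M} and the delta method,
\[
\lambda_0(k,b)-R\Rightarrow\Gamma'\tau+W(\chi).
\]
The other hypotheses of Proposition~\ref{p.limit} hold in probability by the law of large numbers. Hence, jointly with \eqref{e.clt},
\begin{equation}\label{e.wlim}
w/\sqrt n\Rightarrow\Gamma'\gamma_{s^2}\big(\Gamma'\tau+W(\chi)\big).
\end{equation}
As a function of $\tau$, the right side is the conditional density, given $W$, of
\[
\mathcal T=\frac{s\zeta-W(\chi)}{\Gamma'},
\]
where $\zeta$ is a standard Gaussian independent of $W$.

By Proposition~\ref{p.tail}, the $L^2(\Pb_t)$ norm of $w/\sqrt n$ is $\les e^{-c\tau^2}$ for $|\tau|\le\eps\sqrt n$, and the other values of $\tau$ contribute $\les e^{-cn}$ to $\Lambda_n$. So in Proposition~\ref{p.rep} we may pass to the limit, first in the expectation and then in the integral over $\tau$. In particular,
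\begin{equation}\label{e.mass}
\Lambda_n(\R^n)\to\int_\R\E\big[\Gamma'\gamma_{s^2}(\Gamma'\tau+W(\chi))\big]\,d\tau=1 .
\end{equation}

Let $N$ be the number of equilibria. By \eqref{e.mass} and Proposition~\ref{p.exist},
\[
\E[N\1_{N\ge2}]\le2\big(\E[N]-\Pb[N\ge1]\big)\to0 .
\]
Therefore $\Pb[\mathcal U_n]\to1$, and the law $\mu_n$ of $x^*$ given $\mathcal U_n$ satisfies
\begin{equation}\label{e.tv}
\|\mu_n-\Lambda_n\|_{\mathrm{TV}}\to0,\qquad \mu_n\le(1+o(1))\Lambda_n .
\end{equation}

\subsection{Proof of Theorem~\ref{t.linear}}
The vector $x=R\omega/t$ in Proposition~\ref{p.rep} equals $a_nu_+$, where $a_n=(\sigma t\sqrt{Y_3})^{-1}$. Put $a=(\sigma t_*\sqrt Q)^{-1}$. For fixed $\tau$, using $Q'=2m$,
\[
\sqrt n\log\frac{a_n}a\Rightarrow-\Big(\frac1{t_*}+\frac mQ\Big)\tau-\frac{W(U_+^2)}{2Q}.
\]
The function $y\mapsto yF'(y)$, extended by $0$ at the origin, is continuous with polynomial growth. The mean value theorem and the locally uniform law of large numbers give
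\[
n^{-1/2}\sum_i\big[F(a_n(u_i)_+)-F(a(u_i)_+)\big]=\beta_F\sqrt n\log\frac{a_n}a+o(1)
\]
in probability. By differentiating the Gaussian density, the derivative of $t\mapsto\E[F(a(U_t)_+)]$ at $t_*$ is $\E[rZF(X)]$. Combining these facts with \eqref{e.clt}, we obtain
\[
n^{-1/2}\sum_i\big(F(x_i)-\E[F(X)]\big)\Rightarrow W\Big(F(X)-\frac{\beta_F}{2Q}U_+^2\Big)+\alpha_F\tau ,
\]
jointly with \eqref{e.wlim}.

Apply a bounded continuous function to the left side, multiply by $w$, and integrate over $t$ as in \eqref{e.mass}. This replaces $\tau$ by $\mathcal T$. By \eqref{e.tv}, the limit law under $\mu_n$ is that of
\begin{equation}\label{e.final}
W\Big(F(X)-\frac{\beta_F}{2Q}U_+^2\Big)+\alpha_F\mathcal T ,
\end{equation}
which is centered Gaussian with variance $V(F)$. \hfill$\Box$

\subsection{The variance}
Take $F=\1_{(0,\infty)}$. Then $\beta_F=0$ and $\alpha_F=\phi'>0$, so $V(F)>0$. We check that $V(F)=v$.

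Integration by parts on $\{U>0\}$ gives $\E[\psi g]=\E[U_+\partial_Zg]$ when $g$ is a polynomial in $(r,Z)$ on that set. Hence
\[
\E[\psi]=\E[\psi\1_{U>0}]=0,\qquad \E[\psi U_+^2]=2Q,\qquad \E[\psi^2]=(1+\theta)Q .
\]
Write $\Delta=1-\rho\theta+\rho\kappa$. By \eqref{e.Gamma}, $\phi'/\Gamma'=\kappa\sqrt Q/\Delta$. Therefore
\[
\1_{U>0}-\frac{\phi'}{\Gamma'}\chi=\frac{1-\rho\theta}\Delta\Big(\1_{U>0}-\frac\kappa2U_+^2+\frac{\kappa\psi}{1+\theta}\Big),
\]
and
\[
V(F)=\frac{(1-\rho\theta)^2}{\Delta^2}\Big(v_0-\frac{\kappa^2Q}{1+\theta}\Big)+\frac{\kappa^2Q}{\Delta^2}\cdot\frac{(1+\rho)(1-\rho\theta)}{1+\theta}.
\]
Since $(1+\rho)-(1-\rho\theta)=\rho(1+\theta)$, this equals \eqref{e.v}.

\subsection{Proof of Theorem~\ref{t.main}}
Fix $z\in\R$, and put
\[
k_n=\lfloor n\phi+z\sqrt n\rfloor,\qquad f_n(z)=\sqrt n\,\Lambda_n(K=k_n).
\]
By Proposition~\ref{p.rep}, with $t=t_*+\tau/\sqrt n$,
\begin{equation}\label{e.fn}
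f_n(z)=\int_{-t_*\sqrt n}^\infty\sqrt n\,\Pb_t[k=k_n]\;\E_t\big[w/\sqrt n\,\big|\,k=k_n\big]\,d\tau .
\end{equation}
Fix $\tau$. Under $\Pb_t$ the variable $k$ is binomial with parameter $\phi(t)$. By the de Moivre--Laplace theorem, the first factor in \eqref{e.fn} converges to the density of $W(\1_{U>0})+\phi'\tau$ at $z$.

Given $k=k_n$, the pairs $(r_i,u_i)$ with $u_i>0$ are $k_n$ independent copies of $(r,U_t)$ conditioned on $U_t>0$. If $g$ vanishes on $\{U\le0\}$ and $\bar g=\E[g\mid U>0]$, then
\[
W(g)=\bar g\,W(\1_{U>0})+W\big((g-\bar g)\1_{U>0}\big).
\]
The two terms are independent, and the second has variance $\phi\,\Var[g\mid U>0]$. The central limit theorem for the $k_n$ pairs therefore shows that the conditional law of $\sqrt n(Y-\bar Y(t))$ converges to its former limit, conditioned on $W(\1_{U>0})=z-\phi'\tau$. Also, $|\br_S|^2/n$ has the same limit as before. So Proposition~\ref{p.limit} applies, and \eqref{e.wlim} holds under this conditioning.

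Fatou's lemma in \eqref{e.fn} now bounds $\liminf f_n(z)$ from below by the density of $W(\1_{U>0})+\phi'\mathcal T$ at $z$. By the previous subsection this density is $\gamma_v(z)$. Since $\int f_n\to1$ by \eqref{e.mass},
\[
\int|f_n-\gamma_v|=2\int(\gamma_v-f_n)_++\int f_n-1\to0 .
\]
Together with \eqref{e.tv}, this proves \eqref{e.llt}.

Finally, the eighth moment of $(k-n\phi)/\sqrt n$ under $\Pb_t$ is $\les1+\tau^8$. By the Cauchy--Schwarz inequality and Proposition~\ref{p.tail}, the fourth moment of $(K-n\phi)/\sqrt n$ under $\Lambda_n$ is bounded. By \eqref{e.tv} the same holds under $\mu_n$. The mean and the variance therefore converge. \hfill$\Box$

\appendix

\section{Auxiliary lemmas}\label{s.aux}

Let $H_j(\lambda)=\E[(\lambda+\sqrt{-\rho}\,Z)^j]$. These are rescaled Hermite polynomials, with real coefficients, and $H_j'=jH_{j-1}$. In the expansion of $\E[d_k]$ only fixed points and transpositions contribute, which gives $\E[d_k]=H_k$. The second moment was computed by Akemann, Phillips and Sommers \cite{aps}. In our normalization their formula reads
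\begin{equation}\label{e.aps}
D_k=\sum_{j=0}^k\frac{k!}{j!}\,a_{k-j}H_j^2,\qquad a_i=1+\rho+\cdots+\rho^i .
\end{equation}
Both sides are polynomials in $\rho$, so it holds throughout our range. We have $0<a_i\le i+1$ and $a_i\les a_{i+1}$, whence
\begin{equation}\label{e.ratio}
kD_{k-1}\les D_k .
\end{equation}

\begin{lemma}\label{l.det}
Let $k\ge1$ and $\lambda\ge0$, and write $p=p(k,\lambda)$ and $L=L(k,\lambda)$.
\begin{enumerate}
\item[(a)] $D_k\les k^2e^{2L}$.
\item[(b)] If $k/p^2\le1-\eps$, then $D_k\les e^{2L}$.
\item[(c)] If $k\to\infty$ and $k/p^2\to\theta\in(0,1)$, then
\[
\E[d_k]\sim(1-\rho\theta)^{-1/2}e^L,\qquad \E[(d_k-p\,d_{k-1})^2]=o(e^{2L}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $0<\vartheta<1$, Mehler's formula states that
\[
\sum_{j\ge0}\frac{\vartheta^j}{j!}H_j(\lambda)^2=\frac1{\sqrt{1-\rho^2\vartheta^2}}\exp\Big(\frac{\vartheta\lambda^2}{1+\rho\vartheta}\Big).
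\]
By \eqref{e.aps}, $D_k$ is at most $(k+1)!\,\vartheta^{-k}$ times this sum. Take $\vartheta=(1-\frac1{2k})k/p^2$. Compared with the minimizer in \eqref{e.L}, this changes $\vartheta^{-k}$ by a bounded factor and does not increase the exponential. Moreover, $1-\rho^2\vartheta^2\ge\frac1{2k}$. Stirling's formula gives (a).

(b) Shift $Z$ by $\sqrt{-\rho}\,k/p$ in the definition of $H_k$. The shift may be imaginary, which is allowed since the integrand is a polynomial. Using \eqref{e.Lout}, we get
\begin{equation}\label{e.shift}
H_k=e^L\,\E\big[(1+\Xi)^ke^{-k\Xi}\big],\qquad \Xi=\sqrt{-\rho}\,Z/p .
\end{equation}
For every complex $z$ we have $|(1+z)e^{-z}|\le e^{|z|^2/2}$. So the integrand is bounded by $e^{(1-\eps)Z^2/2}$, and $|H_k|\les e^L$.

The ratio $j/p(j,\lambda)^2$ is nondecreasing in $j$. Hence $|H_j|\les e^{L(j,\lambda)}$ for all $j\le k$, where $L(0,\lambda)=0$. For the same reason, \eqref{e.Lout} gives $2\partial_jL(j,\lambda)\ge\log j-\log(1-\eps)$. Integrate this from $j$ to $k$ and apply Stirling's formula. Since $(k+1)/(j+1)\le k-j+1$, we find that
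\begin{equation}\label{e.dom}
\frac{k!}{j!}H_j^2\les\sqrt{k-j+1}\,(1-\eps)^{k-j}e^{2L}.
\end{equation}
Summing in \eqref{e.aps} proves (b).

(c) The integrand in \eqref{e.shift} tends to $e^{\rho\theta Z^2/2}$, so the first claim follows by dominated convergence. Together with \eqref{e.Lout}, it shows that $H_j\sim pH_{j-1}$ when $k-j$ is fixed.

The derivative $\partial_\lambda d_k$ is the sum of the $k$ principal minors of size $k-1$. By symmetry, $\partial_\lambda D_k=2k\,\E[d_kd_{k-1}]$. Hence \eqref{e.aps} gives, with $H_{-1}=0$,
\begin{align*}
\E[(d_k-p\,d_{k-1})^2]&=D_k-\frac pk\,\partial_\lambda D_k+p^2D_{k-1}\\
&=\sum_{j=0}^k\frac{k!}{j!}\,a_{k-j}\Big[\Big(1-\frac jk\Big)H_j^2+\frac jk\,(H_j-pH_{j-1})^2\Big].
\end{align*}
For fixed $k-j$ the summand is $o(e^{2L})$. Since $p^2/k$ is bounded, \eqref{e.dom} bounds it by $C(k-j+2)^{3/2}(1-\eps)^{k-j}e^{2L}$. Dominated convergence proves the second claim.
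\end{proof}

The next lemma uses the formula for the density of real eigenvalues that goes back to Edelman, Kostlan and Shub \cite{eks}. See \cite{fk} for the elliptic case.

\begin{lemma}\label{l.real}
For $a\ge0$, the expected number of real eigenvalues of $G_k$ in $[(1+\rho)\sqrt k+a,\infty)$ is $\les k\,e^{-a^2/4}$.
\end{lemma}

\begin{proof}
Apply the Kac--Rice formula to $(\omega,\lambda)\mapsto(\lambda-G_k)\omega$, with $\omega$ in the unit sphere. The density at zero is $(2\pi)^{-k/2}(1+\rho)^{-1/2}e^{-\lambda^2/(2(1+\rho))}$. The absolute Jacobian determinant is conditionally distributed as $|d_{k-1}(\lambda)|$. The sphere has area $(2\pi)^{k/2}/I(k,0)$, and each eigenvalue is counted twice. So the real eigenvalues have intensity
\[
\frac{\E|d_{k-1}(\lambda)|\,e^{-\lambda^2/(2(1+\rho))}}{2\sqrt{1+\rho}\;I(k,0)}\les k\,e^{\Psi(k,0,\lambda)} .
\]
The bound follows from \eqref{e.ratio}, Lemma~\ref{l.det}(a), \eqref{e.I} and \eqref{e.Itilde}. Since $\lambda_0(k,0)=(1+\rho)\sqrt k$, it remains to apply Lemma~\ref{l.psi}(b) and integrate.
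\end{proof}

\begin{thebibliography}{99}

\bibitem{aps} G.~Akemann, M.~J. Phillips and H.-J. Sommers, \emph{Characteristic polynomials in real Ginibre ensembles}, J. Phys. A 42 (2009), 012001.

\bibitem{survey} I.~Akjouj, M.~Barbier, M.~Clenet, W.~Hachem, M.~Ma\"ida, F.~Massol, J.~Najim and V.~C. Tran, \emph{Complex systems in ecology: a guided tour with large Lotka--Volterra models and random matrices}, Proc. R. Soc. A 480 (2024).

\bibitem{ahmn} I.~Akjouj, W.~Hachem, M.~Ma\"ida and J.~Najim, \emph{Equilibria of large random Lotka--Volterra systems with vanishing species: a mathematical approach}, J. Math. Biol. 89 (2024).

\bibitem{aw} J.-M. Aza\"is and M.~Wschebor, \emph{Level Sets and Extrema of Random Processes and Fields}, Wiley, 2009.

\bibitem{bcns} D.~Belius, J.~\v{C}ern\'y, S.~Nakajima and M.~A. Schmidt, \emph{Triviality of the geometry of mixed $p$-spin spherical Hamiltonians with external field}, J. Stat. Phys. 186 (2022).

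\bibitem{brandl} F.~Brandl, \emph{The distribution of optimal strategies in symmetric zero-sum games}, Games Econom. Behav. 104 (2017).

\bibitem{bunin} G.~Bunin, \emph{Ecological communities with Lotka--Volterra dynamics}, Phys. Rev. E 95 (2017), 042414.

\bibitem{cen} M.~Clenet, H.~El Ferchichi and J.~Najim, \emph{Equilibrium in a large Lotka--Volterra system with pairwise correlated interactions}, Stochastic Process. Appl. 153 (2022).

\bibitem{eks} A.~Edelman, E.~Kostlan and M.~Shub, \emph{How many eigenvalues of a random matrix are real?}, J. Amer. Math. Soc. 7 (1994), 247--267.

\bibitem{fyodorov} Y.~V. Fyodorov, \emph{Topology trivialization transition in random non-gradient autonomous ODEs on a sphere}, J. Stat. Mech. (2016), 124003.

\bibitem{fk} Y.~V. Fyodorov and B.~A. Khoruzhenko, \emph{Nonlinear analogue of the May--Wigner instability transition}, Proc. Natl. Acad. Sci. USA 113 (2016), 6827--6832.

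\bibitem{galla} T.~Galla, \emph{Dynamically evolved community size and stability of random Lotka--Volterra ecosystems}, Europhys. Lett. 123 (2018), 48004.

\bibitem{ghn} M.-Y. Gueddari, W.~Hachem and J.~Najim, \emph{Elliptic approximate message passing and an application to theoretical ecology}, arXiv:2402.08271.

\bibitem{lsr} T.~Louis-Sarrola and V.~Ros, \emph{Fragile vs robust multiple equilibria phases in generalized Lotka--Volterra model with non-reciprocal interactions}, arXiv:2602.10856.

\bibitem{opper} M.~Opper and S.~Diederich, \emph{Phase transition and $1/f$ noise in a game dynamical model}, Phys. Rev. Lett. 69 (1992), 1616--1619.

\bibitem{ros} V.~Ros, F.~Roy, G.~Biroli, G.~Bunin and A.~M. Turner, \emph{Generalized Lotka--Volterra equations with random, nonreciprocal interactions: the typical number of equilibria}, Phys. Rev. Lett. 130 (2023), 257401.

\bibitem{servan} C.~A. Serv\'an, J.~A. Capit\'an, J.~Grilli, K.~E. Morrison and S.~Allesina, \emph{Coexistence of many species in random ecosystems}, Nat. Ecol. Evol. 2 (2018), 1237--1242.

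\end{thebibliography}

\end{document}
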